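\documentclass[reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\sJ}{\mathsf{J}}
\newcommand{\sfc}{\mathsf{c}}
\newcommand{\e}{{\rm e}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\ddt}{\frac{{\rm d}}{{\rm d}t}}

\begin{document}

\title[Schr\"odinger map flow into almost Hermitian manifolds]{Global regularity of one-dimensional Schr\"odinger map flow into almost Hermitian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

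\begin{abstract}
We consider the Schr\"odinger map flow from a circle or the line into an arbitrary compact almost Hermitian manifold. We prove that smooth data of any size give global smooth solutions, and that the flow is globally well-posed in $H^\sigma$ for $\sigma\geq4$. This removes the K\"ahler hypothesis from Ding's global existence conjecture. In particular, it covers every compact symplectic manifold with any compatible almost complex structure. In this generality only short-time existence was known. The proof uses a local modified energy, which exists when the number of derivatives is a multiple of three. Its growth is controlled by applying Zhou's div-curl lemma to mass and momentum balance laws.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background and main results}

Let $\cN$ be a compact almost Hermitian manifold without boundary. Thus $\cN$ carries a Riemannian metric $\langle\cdot,\cdot\rangle$ and an orthogonal almost complex structure $J$. Let $\cM$ be the line $\R$ or a circle $\T_\ell=\R/\ell\mathbb{Z}$; by scaling we may assume $\ell\geq1$. The Schr\"odinger map flow (SMF) for $u\colon\R\times\cM\to\cN$ is
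\begin{equation}\label{SMF}
\partial_tu=J(u)\nabla_x\partial_xu,\qquad u(0)=\phi,
\end{equation}
where $\nabla$ is the Levi-Civita connection. It conserves the energy
\[
\mathcal{E}(u)=\frac12\int_{\cM}|\partial_xu|^2\dd x.
\]
Ding and Wang \cite{DW1} formulated \eqref{SMF} for symplectic targets, where it is the Hamiltonian flow of $\mathcal{E}$. Every symplectic manifold has compatible almost complex structures, but many have no K\"ahler structure. Another non-K\"ahler example is the equation $\partial_tu=u\times\partial_x^2u$ on $\mathbb{S}^6$, with the cross product of $\R^7$.

Ding \cite{D} conjectured that \eqref{SMF} has global solutions when $\cN$ is K\"ahler, that is, when $\nabla J=0$. This is now a theorem \cite{RRS,WZ}. Its proofs use the K\"ahler condition twice. First, $\nabla J$ would produce a quadratic term in the equation for $\partial_xu$, and this term loses a derivative in the energy estimates. Second, the curvature of a K\"ahler metric has type $(1,1)$, so that its contribution is a total derivative up to better terms. Without these two facts it has been unknown whether a smooth solution can become singular. Our first result shows that it cannot.

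\begin{theorem}\label{T1}
Let $\cN$ be a compact almost Hermitian manifold and $\phi\in C^\infty(\T_\ell;\cN)$. Then \eqref{SMF} has a unique solution $u\in C^\infty(\R\times\T_\ell;\cN)$. For $k=3,6,9,\dots$ we have
\begin{equation}\label{growth}
\|\partial_xu(t)\|_{H^k}\leq C\e^{C|t|}\big(1+\|\partial_x\phi\|_{H^k}\big),
\end{equation}
where $C$ depends only on $k$, $\cN$ and an upper bound for $\mathcal{E}(\phi)$.
\end{theorem}

For data of finite regularity, embed $\cN$ isometrically in some $\R^d$ with $0\in\cN$. Let $H^\sigma(\cM;\cN)$ be the set of $\cN$-valued elements of $H^\sigma(\cM;\R^d)$. On the line, the origin is the limit of the map at infinity, and it can be placed at any point of $\cN$.

\begin{theorem}\label{T2}
Let $\cN$ be a compact almost Hermitian manifold, $\cM=\T_\ell$ or $\R$, and $\sigma\geq4$. Then \eqref{SMF} is globally well-posed in $H^\sigma(\cM;\cN)$ in the following sense.
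\begin{itemize}
\item \emph{Existence.} Every $\phi\in H^\sigma(\cM;\cN)$ gives a solution $u\in C(\R;H^\sigma)$.
\item \emph{Uniqueness.} There is no other solution in $L^\infty_{\rm loc}H^3$ with the same data.
\item \emph{Dependence on the data.} For each $T>0$, the map $\phi\mapsto u$ is continuous from $H^\sigma$ to $C([-T,T];H^\sigma)$. On bounded subsets of $H^\sigma$ it is Lipschitz from $L^2$ to $C([-T,T];L^2)$.
\end{itemize}
\end{theorem}

We assume neither that $J$ is integrable nor that the form $\langle J\cdot,\cdot\rangle$ is closed. We do not claim that the exponent $4$ is optimal.

\subsection{Prior works on well-posedness}

For K\"ahler targets, local solutions were constructed by Ding-Wang \cite{DW2} and McGahagan \cite{M}. Global existence in one dimension was proved by Sulem-Sulem-Bardos \cite{SSB} for $\mathbb{S}^2$, by Koiso \cite{K} for locally Hermitian symmetric spaces, and by Chang-Shatah-Uhlenbeck \cite{CSU} for maps from $\R$ into Riemann surfaces. Rodnianski-Rubinstein-Staffilani \cite{RRS} treated maps from $\R$ into K\"ahler manifolds and from the circle into Riemann surfaces. Wang-Zhou \cite{WZ} settled the remaining case, maps from the circle into K\"ahler manifolds, using the div-curl lemma of Zhou \cite{Z}. The results of \cite{RRS,WZ} hold in $H^k$ for $k\geq2$.

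For almost Hermitian targets, the closest result is due to Chihara \cite{Ch}. He removed the loss of derivatives by a pseudodifferential transformation and proved short-time existence on closed domains. To our knowledge, no large-data global regularity theorem was available for general symplectic or almost Hermitian targets.

Our starting point is the work of Tu-Zhou \cite{TZ} on local well-posedness at low regularity for K\"ahler targets, on tori of dimension at least two. They apply the div-curl lemma to the balance laws of frequency-localized pieces of the solution, and use the resulting bilinear bounds to close energy estimates. We use this idea to obtain global bounds.

\subsection{Outline of the proof for Theorem \ref{T1}}\label{outline}

Let $D=\nabla-\frac12J(\nabla J)$. This connection preserves both the metric and $J$. Along a solution we write
\[
p=\partial_xu,\qquad w=\partial_tu,
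\]
and abbreviate $D_x$ to $D$. The symbol $\|\cdot\|$ denotes the $L^2_x$ norm. Until Section \ref{S4}, constants depend only on $k$, $\cN$ and an upper bound for the energy. The main estimate is the following.

\begin{proposition}\label{main}
Let $k\in\{3,6,9,\dots\}$. There are a functional $E_k$ on $C^\infty(\T_\ell;\cN)$ and a constant $\varepsilon\in(0,1]$ with the following properties. First,
\begin{equation}\label{coer}
\big|E_k(u)-\tfrac12\|D^kp\|^2\big|\lesssim(1+\|D^kp\|)^{2-\frac1{2k}}.
\end{equation}
Second, if $N\geq1$ and $u$ is a smooth solution on $I=[t_0,t_1]$ with
\begin{equation}\label{boot}
|I|\leq\varepsilon N^{-1},\qquad\sup_{t\in I}\|D^kp(t)\|\leq N^k,
\end{equation}
then
\begin{equation}\label{incr}
|E_k(u(t_1))-E_k(u(t_0))|\leq C_1N^{2k-1}.
\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{T1}, assuming Proposition \ref{main}]
Let $u$ be the maximal smooth solution given by Theorem \ref{local} below. By \eqref{coer}, for large $C_0$ the function $Y(t)=C_0+E_k(u(t))$ satisfies
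\[
\tfrac12C_0+\tfrac14\|D^kp\|^2\leq Y\leq2C_0+\|D^kp\|^2.
\]
Given $t_0$, put $N=(8Y(t_0))^{1/(2k)}$. We take $C_0$ so large that $N>8C_1$ always holds. As long as $Y\leq2Y(t_0)$ and $t-t_0\leq\varepsilon/N$, condition \eqref{boot} is satisfied, and so
\[
Y(t)\leq(1+8C_1N^{-1})Y(t_0)<2Y(t_0).
\]
By continuity this holds on the part of $[t_0,t_0+\varepsilon/N]$ where $u$ exists. In such a step, $\log Y$ increases by at most $8C_1/\varepsilon$ times the step length $\varepsilon/N$. Hence the steps cannot accumulate in finite time, and $Y(t)\lesssim\e^{8C_1t/\varepsilon}Y(0)$.

By the norm equivalence \eqref{equiv} below, this is \eqref{growth}. Since $k$ can be arbitrarily large, Theorem \ref{local} shows that $u$ exists for all $t\geq0$. For negative times, replace $J$ by $-J$.
\end{proof}

Proposition \ref{main} is proved in three steps.

We first remove the cubic terms from $\ddt\|D^kp\|^2$ by a modified energy, in the spirit of \cite{Sh,HITW}. In general this calls for a nonlocal correction. When $3$ divides $k$, an algebraic identity gives a local one. Moreover, the remaining quartic terms have mean zero on plane waves. This is an analogue of the conservative condition of Ifrim-Tataru \cite{IT}.

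Next we lift the solution to the line and use a parallel frame, as in \cite{CSU}. We work on time intervals of length about $N^{-1}$, as in \cite{BGT}. On this scale a spatial cutoff is harmless, and holonomy plays no role.

Finally, the div-curl lemma bounds the quartic terms. In terms with two conjugated factors it lets us move a derivative from one factor to another, after which the plane-wave cancellation applies. For the other terms it gives $L^2_{t,x}$ bilinear estimates, and the interactions to which these do not apply are nonresonant.

\subsection{Outline of the proof for Theorem \ref{T2}}

We estimate the difference of two solutions in $L^2$, using a correction of order $-1$ modelled on \cite{Ch}. Since \eqref{growth} is uniform in $\ell$, smooth solutions on $\R$ are limits of periodic ones. Since \eqref{growth} is linear in the high norm, an approximation of Bona-Smith type \cite{BS} then reaches every $\sigma\geq4$.

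\section{Notations and Preliminaries}

\subsection{The Hermitian connection and monomials}\label{mono}

Put $A_X=\frac12J(\nabla_XJ)$, so that $\nabla_X=D_X+A_X$. The endomorphism $\nabla_XJ$ is skew and anticommutes with $J$. Therefore
\begin{equation}\label{A}
A_XJ=-JA_X,\qquad A_X\text{ and }JA_X\text{ are skew}.
\end{equation}
It follows that $D$ is metric and $DJ=0$. We regard $T\cN$ as a complex vector bundle and write $iX$ for $JX$. The Hermitian product $(X,Y)=\langle X,Y\rangle+i\langle X,JY\rangle$ is complex linear in $X$. If $R$ is the curvature of $D$, then $[D_t,D]=R(w,p)$.

A \emph{monomial} is an expression
\[
\sfc(u)(D^{\alpha_1}p,\dots,D^{\alpha_n}p),
\]
where $\sfc$ is a smooth real-multilinear tensor field on $\cN$ with complex or vector values. Its \emph{degree} is $n$, its \emph{order} is $r=\sum\alpha_\nu$, and its \emph{weight} is $n+r$. An $x$-derivative raises the weight by one. It raises the degree if it falls on $\sfc(u)$, and the order otherwise.

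Suppose that $r\leq2k$ and some $\alpha_\nu$ exceeds $k$. Then the other indices add up to less than $k$, so we can integrate by parts to lower $\alpha_\nu$ without making another index exceed $k$. Hence the integral of the monomial is a sum of integrals of monomials with the same weight, degree at least $n$, and all indices at most $k$. We call such monomials \emph{reduced}.

Let $N\geq1$ and $\|D^kp\|\leq N^k$. Since $D$ is skew-adjoint on $\T_\ell$, we have $\|D^jp\|\leq\|p\|^{1-j/k}\|D^kp\|^{j/k}\lesssim N^j$ for $j\leq k$. The one-dimensional Sobolev inequality gives
\begin{equation}\label{m}
m:=1+\max_{0\leq j\leq k-1}N^{-j}\|D^jp\|_{L^\infty}\lesssim N^{1/2}.
\end{equation}
Placing the factors with the most derivatives in $L^2$, we see that a reduced monomial $\cP$ of degree $n\geq2$ and order $r$ satisfies
\begin{equation}\label{GN}
\|\cP\|_{L^1}\lesssim N^rm^{n-2}\quad(r\leq2k),\qquad\|\cP\|\lesssim N^rm^{n-1}\quad(r\leq k).
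\end{equation}
For example, the difference $\partial_x^{k+1}u-D^kp$, computed in $\R^d$, is a sum of monomials of weight $k+1$ and degree at least $2$. Its norm is therefore $O(N^{k-1/2})$. Taking $N^k=1+\|D^kp\|$, we obtain
\begin{equation}\label{equiv}
1+\|D^kp\|\sim1+\|\partial_xu\|_{H^k}.
\end{equation}

Let $\cP$ be a sum of scalar monomials, and let $z\in T\cN$. We define the \emph{resonant part} $[\cP](z)$ as follows. Keep only the monomials of degree four, freeze their tensors at the base point of $z$, substitute $p=\e^{ix}z$ and $D=\partial_x$, and average over $x\in[0,2\pi]$. The $x$-derivative of a quartic monomial has zero resonant part. Hence, for sums of monomials of degree at least four, the reduction described above does not change $[\cP]$.

\subsection{Balance laws}

Let $L=\partial_t-i\partial_x^2$. For complex functions $f,g$ on $I\times\R$ we have
\begin{equation}\label{bal}
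\partial_t\rho+\partial_xj=G,
\end{equation}
where
\[
\rho=f\bar g,\qquad j=-i(f_x\bar g-f\bar g_x),\qquad G=(Lf)\bar g+f\overline{Lg}.
\]
The pair $(f,f)$ gives the mass law. The imaginary part for the pair $(f_x,f)$ gives the momentum law.

\subsection{Some useful estimates}

We use the following special case of the main theorem of \cite{Ch}.

\begin{theorem}[Chihara]\label{local}
There is an integer $s_0$ with the following property. For every $\phi\in C^\infty(\T_\ell;\cN)$, problem \eqref{SMF} has a unique smooth solution on an interval $[-T,T]$, where $T>0$ depends only on $\ell$, $\cN$ and an upper bound for $\|\phi\|_{H^{s_0}}$.
\end{theorem}

We also need the Strichartz estimate on the line (see \cite{KT}):
\begin{equation}\label{Str}
\|f\|_{L^4(I;L^\infty(\R))}\lesssim\|f(t_0)\|+\|Lf\|_{L^1(I;L^2(\R))}.
\end{equation}

Fix a real, even, smooth function $\varphi$ that is supported in $[-1,1]$ and equals $1$ on $[-\frac12,\frac12]$. Let $P_{\leq\lambda}$ be the Fourier multiplier with symbol $\varphi(\xi/\lambda)$. The mean value theorem gives
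\begin{equation}\label{comm}
\begin{aligned}
\|c-P_{\leq\lambda}c\|_{L^\infty}&\lesssim\lambda^{-1}\|c_x\|_{L^\infty},\\
\|[P_{\leq\lambda},c]f\|_{L^\infty}&\lesssim\lambda^{-1}\|c_x\|_{L^\infty}\|f\|_{L^\infty}.
\end{aligned}
\end{equation}

\subsection{Div-curl lemma}

The next statement is the lemma of \cite{Z,WZ,TZ} with a weight inserted. All functions in this subsection are smooth on $I\times\R$ and Schwartz in $x$, and $\iint$ denotes integration over $I\times\R$.

\begin{lemma}\label{divcurl}
Suppose that $\partial_t\rho_\nu+\partial_xj_\nu=G_\nu$ for $\nu=1,2$. Put $\Phi=\int_{-\infty}^x\rho_1$ and $\Gamma=\int_{-\infty}^xG_1$. Then, for any weight $b$,
\[
\iint b(\rho_1j_2-j_1\rho_2)=\Big[\int b\Phi\rho_2\dd x\Big]_{t_0}^{t_1}-\iint\big(b\Gamma\rho_2+b\Phi G_2+b_t\Phi\rho_2+b_x\Phi j_2\big).
\]
\end{lemma}

\begin{proof}
Differentiate $\int b\Phi\rho_2\dd x$ in time. Use $\Phi_t=\Gamma-j_1$, and integrate the term containing $\partial_xj_2$ by parts.
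\end{proof}

We apply the lemma to the laws \eqref{bal} for the pairs $(\partial_xf_1,f_2)$ and $(f_3,f_4)$. Direct calculation gives
\begin{equation}\label{det}
\rho_1j_2-j_1\rho_2=-2i\,(\partial_xf_1)\bar f_4\,\partial_x(f_3\bar f_2)+i\,\partial_x(\rho_1\rho_2).
\end{equation}
After one integration by parts in $\Gamma$, we also have
\begin{equation}\label{PhiG}
\begin{aligned}
|\Phi|&\leq\|\partial_xf_1\|\|f_2\|,\\
|\Gamma|&\leq|Lf_1||f_2|+\|Lf_1\|\|\partial_xf_2\|+\|\partial_xf_1\|\|Lf_2\|.
\end{aligned}
\end{equation}
A first consequence is an inhomogeneous form of the bilinear estimate of Ozawa-Tsutsumi \cite{OT} and Planchon-Vega \cite{PV}.

\begin{corollary}\label{bil}
Let $H_1=\|f_x\|\|g\|+\|f\|\|g_x\|$ and $H_2=\|Lf\|\|g\|+\|f\|\|Lg\|$. Then
\[
\|\partial_x(f\bar g)\|_{L^2_{t,x}}^2\lesssim\sum_{t=t_0,t_1}\|f\|\|g\|H_1+\int_IH_1H_2\dd t.
\]
\end{corollary}

\begin{proof}
Take $b=1$ and $(f_1,f_2,f_3,f_4)=(g,g,f,f)$. By \eqref{det}, \eqref{PhiG} and $\|f\|_{L^\infty}^2\leq\|f\|\|f_x\|$, the right-hand side controls $\iint g_x\bar f\,\partial_x(f\bar g)$. Exchanging $f$ and $g$ and conjugating, we see that it also controls $\iint g\bar f_x\,\partial_x(f\bar g)$. The sum of these two integrals is the left-hand side.
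\end{proof}

\section{Proof of Theorem \ref{T1}}

By Section \ref{outline}, it remains to prove Proposition \ref{main}.

\subsection{Derivation of the differentiated flow}

Equation \eqref{SMF} and the identity $\nabla_tp=\nabla_xw$ read
\begin{equation}\label{w}
w=iDp+iA_pp,\qquad D_tp=Dw+A_pw-A_wp.
\end{equation}
Substitute the first equation into the second. The terms $iA_pDp$ and $A_p(iDp)$ cancel by \eqref{A}, and we obtain
\begin{equation}\label{peq}
D_tp=iD^2p+\beta(Dp,p)+\gamma(p),
\end{equation}
where
\[
\beta(X,Y)=iA_XY-A_{iX}Y,\qquad\gamma(p)=i(D_pA)_pp-iA_pA_pp-A_{iA_pp}\,p.
\]
The map $\beta$ is antilinear in both arguments, and $\beta(X,\cdot)$ is skew. Hence
\begin{equation}\label{Theta}
\Theta(X,Y,Z):=(Z,\beta(X,Y))
\end{equation}
is complex trilinear. Its real part is antisymmetric in $(Y,Z)$. Replacing $X$ by $iX$, we see that $\Theta$ itself is antisymmetric in $(Y,Z)$. We also have
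\begin{equation}\label{gamma}
\langle\gamma(p),p\rangle=0.
\end{equation}
Indeed, $i(D_pA)_p$ and $A_{iA_pp}$ are skew, while $\langle iA_pA_pp,p\rangle=-\langle A_pp,iA_pp\rangle=0$.

For higher derivatives we use
\begin{equation}\label{commute}
D_tD^jp=D^jD_tp+\sum_{a=0}^{j-1}D^a\big(R(w,p)D^{j-1-a}p\big).
\end{equation}
Together with \eqref{w} and \eqref{peq}, this gives
\begin{equation}\label{pj}
D_tD^jp=iD^{j+2}p+\sum_{a=0}^j\binom ja\beta(D^{a+1}p,D^{j-a}p)+\mathcal{H}_j,
\end{equation}
where $\mathcal{H}_j$ is a sum of monomials of weight $j+3$ and degree at least $3$.

\subsection{The modified energy}

\begin{lemma}\label{energy}
Let $k\in\{3,6,9,\dots\}$. There is a functional $E_k$ satisfying \eqref{coer} such that, for smooth solutions,
\begin{equation}\label{dE}
\ddt E_k(u)=\int_{\T_\ell}\cP\dd x,\qquad[\cP]\equiv0.
\end{equation}
Here $\cP$ is a finite sum of reduced monomials of weight $2k+4$ and degree at least $4$.
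\end{lemma}

\begin{proof}
For a polynomial $F=\sum F_\alpha X_1^{\alpha_1}X_2^{\alpha_2}X_3^{\alpha_3}$, write
\[
\Theta\{F\}=\sum F_\alpha\Theta(D^{\alpha_1}p,D^{\alpha_2}p,D^{\alpha_3}p).
\]
By \eqref{peq}, \eqref{commute} and integration by parts,
\begin{equation}\label{raw}
\begin{aligned}
\ddt\frac12\|D^kp\|^2&=\Re\int\Theta\{F\}+(-1)^k\int\langle\gamma(p),D^{2k}p\rangle\\
&\quad+\sum_{a=0}^{k-1}(-1)^a\int\langle R(w,p)D^{k-1-a}p,D^{k+a}p\rangle.
\end{aligned}
\end{equation}
By the antisymmetry of $\Theta$, we may take
\[
F=\tfrac12(-1)^kX_1(X_3^{2k}-X_2^{2k}).
\]
Put $\Sigma=X_1+X_2+X_3$ and $\Omega=X_1^2+X_2^2+X_3^2$. Since $3$ divides $k$, the polynomial $F$ is divisible by $X_3^3-X_2^3$. It is therefore divisible by
\[
2(X_2^2+X_2X_3+X_3^2)=\Omega+\Sigma\,(X_2+X_3-X_1).
\]
Thus $F=\Omega F_1+\Sigma F_2$, where $F_1$ and $F_2$ are real homogeneous polynomials of degrees $2k-1$ and $2k$. Define
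\[
E_k=\frac12\|D^kp\|^2+\Re\int i\,\Theta\{F_1\}\dd x.
\]
After reduction, the correction consists of monomials of degree $n\geq3$ and order $2k+2-n$. With $N^k=1+\|D^kp\|$, it is $O(N^{2k-1/2})$ by \eqref{m} and \eqref{GN}. This proves \eqref{coer}.

Now differentiate the correction using \eqref{pj}. The linear part of \eqref{pj} contributes $-\Re\int\Theta\{\Omega F_1\}$. Adding this to the first term of \eqref{raw} leaves
\[
\Re\int\Theta\{\Sigma F_2\}=-\Re\int(D_p\Theta)\{F_2\}.
\]
Hence every term of $\ddt E_k$ has weight $2k+4$ and degree at least $4$. The terms of degree exactly $4$ are of four kinds. We evaluate each kind on $p=\e^{ix}z$ with frozen tensors.
\begin{enumerate}
\item The term $(-1)^k\langle\gamma(p),D^{2k}p\rangle$ becomes $\langle\gamma(p),p\rangle$, which vanishes by \eqref{gamma}.
\item The quartic curvature terms in \eqref{raw} contain $R(iDp,p)$. This becomes $-R(p,p)=0$.
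\item The terms $-\Re(D_p\Theta)\{F_2\}$ and $\Re\,i(D_{iDp}\Theta)\{F_1\}$ come from differentiating $\Theta$. The tensor $D_X\Theta$ is complex trilinear, because $DJ=0$, and it is real linear in $X$. So these terms are combinations of $\e^{\pm2ix}$ and $\e^{\pm4ix}$, and have mean zero.
\item The remaining terms arise by replacing one factor $p$ in $\Re\,i\Theta\{F_1\}$ with $\beta(Dp,p)$. This vector becomes $\e^{-2ix}y$, where $y=\beta(iz,z)$. By \eqref{Theta},
\[
\Theta(y,z,z)=0,\qquad\Theta(z,z,y)=-\Theta(z,y,z)=-i|y|^2.
\]
The polynomial $F_1$ is evaluated at a permutation of $(i,i,-2i)$. It is real and of odd degree, so its value is imaginary. Each term is thus the real part of a product of three imaginary numbers, and vanishes.
\end{enumerate}
The resonant part is therefore zero, and it stays zero after reduction.
\end{proof}

\subsection{\texorpdfstring{$L_t^4L_x^\infty$}{L4Linfty} estimate}

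From now on we assume \eqref{boot}. Define $m(t)$ by \eqref{m}, and set
\[
\lambda=N^{3/4}.
\]
Lift $u$ to $I\times\R$. Choose a unitary frame that is $D_t$-parallel along $x=0$ and $D_x$-parallel everywhere, and identify vectors with their coordinates in this frame. Then
\[
D=\partial_x,\qquad D_t=\partial_t+W,\qquad W(t,0)=0,\qquad\partial_xW=-R(w,p).
\]
The vector $p$ need not be periodic, but each $|\partial_x^jp|$ is. Since $\|w\|_{L^2(\T_\ell)}\lesssim N$, we have
\begin{equation}\label{W}
|W|\lesssim N\qquad\text{for }|x|\lesssim\ell.
\end{equation}

Fix smooth compactly supported functions $\theta,\chi,\widetilde\chi$ of $x/\ell$ such that $\sum_{n\in\mathbb{Z}}\theta(x-n\ell)=1$, $\chi=1$ near the support of $\theta$, and $\widetilde\chi=1$ near the support of $\chi$. A \emph{coefficient} is the product of a cutoff $\zeta\in\{\theta,\chi\}$ with a component of $\sfc(u)$, where $\sfc$ is a smooth tensor field on $\cN$. Every coefficient $c$ satisfies
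\begin{gather}
|c|\lesssim1,\qquad c_x=\sum_a(c_ap_a+c_a'\bar p_a)+O(1),\qquad|c_x|\lesssim m,\label{cx}\\
c_t=\partial_xc^1+O(N),\qquad|c^1|\lesssim m,\qquad\|\partial_xc^1\|\lesssim N.\label{ct}
\end{gather}
Here $p_a$ are the components of $p$, and $c_a,c_a'$ are coefficients with the same cutoff. Indeed, the $x$-derivative of a component of $\sfc$ is the same component of $D_p\sfc$. By \eqref{W}, its $t$-derivative is that component of $D_w\sfc$, up to $O(N)$. Let $c^1$ be the corresponding component of $\zeta D_{ip}\sfc$. Then \eqref{ct} follows from \eqref{w} and $|p|^2\lesssim N$.

Define
\[
q_j=N^{-j}\chi\,\partial_x^jp,\qquad0\leq j\leq k-1.
\]
These functions satisfy $\|q_j\|\lesssim1$, $\|\partial_xq_j\|\lesssim N$ and $\|q_j\|_{L^\infty}\lesssim m$. We call a smooth function $f$ on $I\times\R$, Schwartz in $x$, \emph{admissible} if
\[
\|f(t)\|\lesssim1,\qquad\|f_x(t)\|\lesssim N,\qquad\|f(t)\|_{L^\infty}\lesssim m(t),\qquad\|Lf\|_{L^1_tL^2_x}\lesssim1.
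\]
The next lemma makes $q_j$ admissible by a normal form transformation.

\begin{lemma}\label{NF}
If $\varepsilon$ is small enough, then
\begin{equation}\label{mint}
\int_Im^a\dd t\lesssim N^{\frac a4-1},\qquad0\leq a\leq4.
\end{equation}
Moreover, $q_j=\psi_j+r_j$, where the components of $\psi_j$ are admissible and
\begin{equation}\label{r}
\|r_j\|\lesssim\lambda^{-1}m,\qquad\|r_j\|_{L^\infty}\lesssim\lambda^{-1}m^2,\qquad\|\partial_xr_j\|\lesssim\lambda^{-1}Nm.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{GN}, we have $\|\mathcal{H}_j\|_{L^2(\T_\ell)}\lesssim N^{j+1}$ for $j\leq k-1$. Hence \eqref{pj} and \eqref{W} show that each component of $Lq_j$ has the form
\begin{equation}\label{Lq}
\sum c\,\bar f_x\,\bar g+O_{L^2}(N).
\end{equation}
The sum is finite, $c$ is a coefficient, and $f,g$ are components of the vectors $N^{-a}\widetilde\chi\,\partial_x^ap$ with $a\leq k-1$. The commutator with $\chi$ is part of the error. The same calculation with $\widetilde\chi$ gives $\|Lf\|+\|Lg\|\lesssim Nm$.

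Let $\cT$ be the trilinear Fourier multiplier with symbol
\[
\frac{\eta_1}{\lambda^2+\eta_1^2+\eta_2^2+(\eta_0+\eta_1+\eta_2)^2},
\]
where $\eta_0,\eta_1,\eta_2$ are the frequencies of its three arguments. After a linear change of variables, its kernel is a multiple of a first derivative of $\e^{-\lambda|h|}/|h|$ on $\R^3$. The $L^1$ norm of the kernel is therefore $O(\lambda^{-1})$. So $\cT$ obeys H\"older's inequality with constant $O(\lambda^{-1})$.

Put $r=\cT(c,\bar f,\bar g)$. Since $\partial_t\bar f=-i\bar f_{xx}+\overline{Lf}$, we have
\[
Lr=c\bar f_x\bar g-i\lambda^2r+\cT(c_t,\bar f,\bar g)+\cT(c,\overline{Lf},\bar g)+\cT(c,\bar f,\overline{Lg}).
\]
Define $r_j$ by summing these functions $r$ as in \eqref{Lq}, and put $\psi_j=q_j-r_j$. H\"older's inequality, the Leibniz rule and \eqref{cx} give \eqref{r}. Using also \eqref{ct} and $m\lesssim N^{1/2}$, we find
\begin{equation}\label{Lpsi}
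\|L\psi_j\|\lesssim N+\lambda m+\lambda^{-1}Nm^2\lesssim N+\lambda m.
\end{equation}
Since $m\lesssim\lambda$, the first three conditions for admissibility follow from \eqref{r}.

By periodicity, $m\leq1+\max_j\|q_j\|_{L^\infty}\lesssim N^{1/4}+\max_j\|\psi_j\|_{L^\infty}$. Hence \eqref{Str} and \eqref{Lpsi} give
\[
\|m\|_{L^4(I)}\lesssim1+\lambda|I|^{3/4}\|m\|_{L^4(I)}\leq1+\varepsilon^{3/4}\|m\|_{L^4(I)}.
\]
The implicit constant does not depend on $\varepsilon\leq1$. We fix $\varepsilon$ small enough to absorb the last term. H\"older's inequality then gives \eqref{mint}, and \eqref{Lpsi} gives $\|L\psi_j\|_{L^1_tL^2_x}\lesssim1$.
\end{proof}

\subsection{\texorpdfstring{$L^2_{t,x}$}{L2} bilinear estimates}

\begin{lemma}\label{bil2}
Let $f$ and $g$ be admissible. Then
\begin{equation}\label{b1}
\|\partial_x(f\bar g)\|_{L^2_{t,x}}^2\lesssim N.
\end{equation}
Next, let $K$ run through a dyadic sequence. Let $f^K$ and $g^K$ be obtained from $f$ and $g$ by smooth, uniformly bounded Fourier multipliers. Suppose that these are supported in intervals $U_K,V_K\subset[-K,K]$ with $\operatorname{dist}(U_K,V_K)\geq\delta K$. Then
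\begin{equation}\label{b2}
\sum_KK^2\|f^Kg^K\|_{L^2_{t,x}}^2\lesssim_\delta N.
\end{equation}
\end{lemma}

\begin{proof}
Estimate \eqref{b1} is immediate from Corollary \ref{bil}.

For \eqref{b2}, one of the two intervals lies in $\{|\xi|\geq\delta K/2\}$. By symmetry it suffices to sum over those $K$ for which this is $U_K$. The product $f^K\overline{g^K}$ has frequencies of size at least $\delta K$. So Corollary \ref{bil} gives
\[
K^2\|f^Kg^K\|_{L^2_{t,x}}^2\lesssim_\delta\sum_{t=t_0,t_1}K\|f^K\|^2+\int_I\big(K\|f^K\|\|Lf^K\|+K\|f^K\|^2\|Lg\|\big)\dd t.
\]
These intervals $U_K$ have bounded overlap. At each time, therefore,
\[
\sum_KK\|f^K\|^2\lesssim_\delta\|f_x\|\|f\|\lesssim N,\qquad\sum_KK\|f^K\|\|Lf^K\|\lesssim_\delta N\|Lf\|.
\]
This proves \eqref{b2}.
\end{proof}

We use \eqref{b1} to control the low-frequency part of a coefficient.

\begin{lemma}\label{coef}
Let $c$ be a coefficient with cutoff $\theta$, and let $b=P_{\leq\lambda}c$. Then
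\[
|b|\lesssim1,\qquad|b_x|\lesssim m,\qquad|c-b|\lesssim\lambda^{-1}m,\qquad\|b_t\|_{L^1_tL^\infty_x}\lesssim1.
\]
For admissible $f$ and $g$ we also have
\begin{equation}\label{bx}
\iint|b_x||f||g_x|\lesssim1.
\end{equation}
\end{lemma}

\begin{proof}
The first three bounds follow from \eqref{cx} and \eqref{comm}. By \eqref{ct} we have $|b_t|\lesssim\lambda m+N$, so the fourth follows from \eqref{mint}.

On the support of $\theta$ we have $p=q_0=\psi_0+r_0$. Hence \eqref{cx}, \eqref{comm} and \eqref{r} give
\[
|b_x|\lesssim|P_{\leq\lambda}\psi_0|+\lambda^{-1}m^2+1.
\]
The last two terms contribute $O\big(N\int_I(\lambda^{-1}m^2+1)\dd t\big)=O(1)$ to \eqref{bx}. Each component $h$ of $P_{\leq\lambda}\psi_0$ is admissible and satisfies $\|h_x\|\lesssim\lambda$. By \eqref{b1} and \eqref{mint},
\[
\|hg_x\|_{L^2_{t,x}}\lesssim\|\partial_x(g\bar h)\|_{L^2_{t,x}}+\lambda\|m\|_{L^2(I)}\lesssim N^{1/2}.
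\]
Since $\|f\|_{L^2_{t,x}}\lesssim N^{-1/2}$, this proves \eqref{bx}.
\end{proof}

\subsection{Quartic estimates}

Write $z^+=z$ and $z^-=\bar z$. Given signs $\epsilon_1,\dots,\epsilon_4$ and distinct indices $\mu,\nu\in\{1,2,3,4\}$, define
\[
\cI_{\mu\nu}=\iint c\prod_{\kappa\in\{\mu,\nu\}}(-i\partial_xf_\kappa)^{\epsilon_\kappa}\prod_{\kappa\notin\{\mu,\nu\}}f_\kappa^{\epsilon_\kappa}.
\]

\begin{proposition}\label{quartic}
Let $c$ be a coefficient with cutoff $\theta$, and let $f_1,\dots,f_4$ be components of $q_0,\dots,q_{k-1}$.
\begin{enumerate}
\item[(i)] If $(\epsilon_1,\dots,\epsilon_4)=(+,-,+,-)$, any two of the six integrals $\cI_{\mu\nu}$ differ by $O(N)$.
\item[(ii)] If $\sum_\kappa\epsilon_\kappa\neq0$, each $\cI_{\mu\nu}$ is $O(N)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Replace $c$ by $b=P_{\leq\lambda}c$ and each $q_j$ by $\psi_j$. To estimate the error, put the differentiated factors in $L^2_x$ and the others in $L^\infty_x$. By Lemmas \ref{NF} and \ref{coef}, the error is at most a constant times
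\[
\lambda^{-1}N^2\int_Im^3\dd t\lesssim N.
\]
So we may assume that the weight is $b$ and that each $f_\kappa$ is admissible.

\smallskip
\emph{Proof of (i).} We have
\[
\cI_{12}-\cI_{13}=\iint b\,(\partial_xf_1)\bar f_4\,\partial_x(f_3\bar f_2).
\]
We apply \eqref{det}. After integration by parts, its last term contributes at most
\[
\iint|b_x||\rho_1\rho_2|\lesssim N\int_Im^3\dd t\lesssim N.
\]
It remains to bound the right-hand side of Lemma \ref{divcurl}. By \eqref{PhiG} we have $|\Phi|\lesssim N$. Admissibility and Lemma \ref{coef} give
\[
\sup_t\|\rho_2\|_{L^1}+\iint\big(|G_2|+|b_t\rho_2|+|b_xj_2|\big)\lesssim1.
\]
Thus all the terms containing $\Phi$ are $O(N)$. Finally,
\[
\iint|\Gamma\rho_2|\lesssim\int_I(m^2+N)\big(\|Lf_1\|+\|Lf_2\|\big)\dd t\lesssim N.
\]
Hence $\cI_{12}=\cI_{13}+O(N)$.

The exchanges $1\leftrightarrow3$ and $2\leftrightarrow4$ show that $\cI_{14}$, $\cI_{23}$ and $\cI_{34}$ also equal $\cI_{13}+O(N)$. Complex conjugation exchanges the roles of the odd and even indices, and gives $\cI_{24}=\cI_{12}+O(N)$.

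\smallskip
\emph{Proof of (ii).} Let $\xi_\kappa$ be the frequency of $f_\kappa$. Because of the frequency support of $b$, only the region
\begin{equation}\label{plane}
\Big|\sum_\kappa\epsilon_\kappa\xi_\kappa\Big|\leq\lambda
\end{equation}
contributes. Fix a small absolute constant $\delta>0$, put $K_0=\lambda/\delta$, and write
\[
1=\prod_\kappa\varphi\Big(\frac{\xi_\kappa}{K_0}\Big)+\sum_{K=2K_0,4K_0,\dots}\Big(\prod_\kappa\varphi\Big(\frac{\xi_\kappa}K\Big)-\prod_\kappa\varphi\Big(\frac{2\xi_\kappa}K\Big)\Big).
\]
The first term contributes $O(\lambda^2\int_Im^2\dd t)=O(N)$.

Telescope each difference of products, and apply a smooth partition of unity in each variable. The term with index $K$ becomes a sum of $O(1)$ products $\prod_\kappa\varphi_\kappa(\xi_\kappa/K)$, with $\varphi_\kappa$ taken from a fixed finite family of smooth functions. Each product is supported in a box $U_1\times\dots\times U_4$ with sides at most $\delta K$, on which $K/4\leq\max_\kappa|\xi_\kappa|\leq K$. Its contribution is
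\begin{equation}\label{box}
K^2\iint b\prod_\kappa g_\kappa^{\epsilon_\kappa},
\end{equation}
where $g_\kappa$ is obtained from $f_\kappa$ by a smooth bounded multiplier supported in $U_\kappa$. We discard the boxes that do not meet the region \eqref{plane}. Call two indices \emph{close} if their intervals are at distance less than $\delta K$.

\emph{Case 1: the four indices split into two pairs, neither of which is close.} By Cauchy-Schwarz in $(t,x)$ and in $K$, together with \eqref{b2}, these boxes contribute $O(N)$ in total.

\emph{Case 2: each of the three splittings contains a close pair.} Two pairs from different splittings share exactly one index. After relabelling, therefore, $\xi_1,\xi_2,\xi_3$ all equal $\xi+O(\delta K)$ on the box, for some fixed $\xi$. Put $s=\epsilon_1+\epsilon_2+\epsilon_3\in\{\pm1,\pm3\}$. By \eqref{plane}, we have $\xi_4=-\epsilon_4s\xi+O(\delta K)$. For small $\delta$ it follows that $\xi$ and all four frequencies have size comparable to $K$. Moreover,
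\[
\omega:=\sum_\kappa\epsilon_\kappa\xi_\kappa^2=\epsilon_4s(s+\epsilon_4)\xi^2+O(\delta K^2).
\]
By assumption $s+\epsilon_4\neq0$. So $|\omega|\sim K^2$ on the $\delta K$-neighbourhood of the box.

Cutting off $K^2/\omega$ smoothly to this neighbourhood and using Fourier inversion, we can write on the box
\[
\frac{K^2}{\omega}=\int_{\R^4}k_0(h)\,\e^{i\sum\epsilon_\kappa h_\kappa\xi_\kappa}\dd h,\qquad\|k_0\|_{L^1}\lesssim1.
\]
Let $Z_h=\prod_\kappa g_\kappa^{\epsilon_\kappa}(t,x+h_\kappa)$. Let $Z_h'$ be the sum of the four products obtained by replacing one factor $g_\kappa$ in $Z_h$ with $Lg_\kappa$. The difference $\partial_tZ_h-Z_h'$ is obtained from $Z_h$ by inserting the multiplier $-i\omega$. Hence
\[
K^2\prod_\kappa g_\kappa^{\epsilon_\kappa}=i\int_{\R^4}k_0(h)\,(\partial_tZ_h-Z_h')\dd h.
\]
Insert this in \eqref{box} and integrate by parts in time. With $a_K=\min\{1,N/K\}$, we have $\|g_\kappa\|\lesssim a_K$ and $\|g_\kappa\|_{L^\infty}\lesssim K^{1/2}a_K$. So \eqref{box} is bounded by a constant times
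\[
Ka_K^4\big(1+\|b_t\|_{L^1_tL^\infty_x}\big)+Ka_K^3\sum_\kappa\|Lf_\kappa\|_{L^1_tL^2_x}\lesssim Ka_K^3.
\]
Since $\sum_KKa_K^3\lesssim N$, the proof is complete.
\end{proof}

\subsection{Energy estimates}

We now prove \eqref{incr} by integrating \eqref{dE} over $I$.

\subsubsection{Terms of degree at least five}

A monomial of degree $n\geq5$ in $\cP$ has order $2k+4-n$. By \eqref{m}, \eqref{GN} and \eqref{mint}, it contributes at most a constant times
\[
N^{2k+4-n}\int_Im^{n-2}\dd t\lesssim N^{2k-1}\int_Im^3\dd t\lesssim N^{2k-1}.
\]

\subsubsection{Unbalanced quartic terms}

Split the tensor of each quartic monomial into parts that are complex linear or antilinear in each argument. Call a part \emph{balanced} if it is linear in exactly two arguments. Each resulting scalar monomial is periodic. So its integral over $\T_\ell$ equals its integral over $\R$ against $\theta$.

The indices satisfy $\alpha_\kappa\leq k$ and $\sum\alpha_\kappa=2k$. Thus the two largest are positive, and the other two are at most $k-1$. Near the support of $\theta$ we have $\partial_x^jp=N^jq_j$ for $j\leq k-1$. The space-time integral is therefore $N^{2k-2}$ times a finite sum of integrals $\cI_{\mu\nu}$. By Proposition \ref{quartic}(ii), the unbalanced parts contribute $O(N^{2k-1})$.

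\subsubsection{Balanced quartic terms}

After permuting arguments, the sum of the balanced parts has the form
\[
\sum_\alpha\sfc_\alpha\big((-iD)^{\alpha_1}p,\dots,(-iD)^{\alpha_4}p\big),
\]
where $\sfc_\alpha$ is linear in its first and third arguments and antilinear in the other two. Put $\sfc=\sum_\alpha\sfc_\alpha$. The unbalanced parts have zero resonant part, so \eqref{dE} gives
\[
\sfc(z,z,z,z)=[\cP](z)=0.
\]
The polynomial $\sfc(X,Y,X,Y)$ is holomorphic in $X$ and antiholomorphic in $Y$, and it vanishes for $X=Y$. Hence
\begin{equation}\label{vanish}
\sfc(X,Y,X,Y)\equiv0.
\end{equation}

Let $\alpha^*=(k-1,1,k-1,1)$. We claim that in each term we can replace the exponents $\alpha$ by $\alpha^*$, keeping the tensor fixed, at a cost $O(N^{2k-1})$.

If $\alpha\neq\alpha^*$, choose $\mu$ and $\nu$ with $\alpha_\mu>\alpha^*_\mu$ and $\alpha_\nu<\alpha^*_\nu$. Then $2\leq\alpha_\mu\leq k$ and $\alpha_\nu\leq k-2$. So the sum of the other two entries lies between $2$ and $2k-2$. Let $\kappa$ be the index of the larger of these two. Then all entries of $\alpha-e_\mu-e_\kappa$ lie between $0$ and $k-1$, where $e_\mu$ denotes a coordinate vector.

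Apply Proposition \ref{quartic}(i) to the components of the corresponding $q_j$. It gives $\cI_{\mu\kappa}=\cI_{\nu\kappa}+O(N)$. Thus $\alpha$ can be replaced by $\alpha-e_\mu+e_\nu$ at a cost $N^{2k-2}O(N)$. This move reduces $\sum_\kappa|\alpha_\kappa-\alpha^*_\kappa|$ and keeps all entries at most $k$. The claim follows after boundedly many moves.

Once all exponents equal $\alpha^*$, the sum vanishes by \eqref{vanish}. This proves \eqref{incr}, and completes the proofs of Proposition \ref{main} and Theorem \ref{T1}. \qed

\section{Proof of Theorem \ref{T2}}\label{S4}

\subsection{Weak Lipschitz dependence}

\begin{lemma}\label{diff}
Let $u,v\in L^\infty([-T,T];H^3(\cM;\cN))$ be solutions of the flow. Then
\[
\|u(t)-v(t)\|\leq C\e^{C|t|}\|u(0)-v(0)\|,
\]
where $C$ depends on $\cN$ and on an upper bound for the two norms.
\end{lemma}

\begin{proof}
Let $\Pi(y)$ be the orthogonal projection of $\R^d$ onto $T_y\cN$, and put $\sJ(y)=J(y)\Pi(y)$. The matrix $\sJ$ is skew, $\sJ^2=-\Pi$, and the equation reads $u_t=\sJ(u)u_{xx}$. In particular $u_t,v_t\in L^\infty H^1$, which justifies the calculations below. From now on $\Pi$ and $\sJ$ are evaluated at $u$.

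The difference $z=u-v$ satisfies $|z_x|\lesssim1$ and $z_t=\sJ z_{xx}+O(|z|)$. Since both maps take values in $\cN$,
\[
(1-\Pi)z=O(|z|^2),\qquad(1-\Pi)z_x=(\Pi(u)-\Pi(v))v_x=O(|z|).
\]
With $S=\Pi\sJ_x\Pi$, we therefore have
\begin{equation}\label{z1}
\begin{aligned}
\ddt\|z\|^2&=-2\int\langle z,\sJ_xz_x\rangle+O(\|z\|^2)\\
&=-2\int\langle z,Sz_x\rangle+O(\|z\|^2).
\end{aligned}
\end{equation}

Differentiating $\sJ^2=-\Pi$ and using $\Pi\Pi_x\Pi=0$, we find $\sJ S=-S\sJ$. Hence $B=\sJ S$ satisfies $\sJ^TB=B\sJ=S$. The matrices $S,S_x,\sJ_x,\sJ_{xx}$ are bounded in $L^\infty$, and $S_{xx},B_t$ are bounded in $L^2$.

Let $\cK=\partial_x(\kappa^2-\partial_x^2)^{-1}$. Its norm on $L^2$ is at most $1/(2\kappa)$. We fix $\kappa$ so large that $\|B\cK z\|\leq\frac12\|z\|$. The operator $\cK$ maps $L^2$ into $H^1\subset L^\infty$, and $\cK\partial_x^2=-\partial_x+\kappa^2\cK$. Using also $\sJ z_{xx}=(\sJ z)_{xx}-2(\sJ_xz)_x+\sJ_{xx}z$, we obtain
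\[
(S\cK z)_{xx}=-Sz_x+O_{L^2}(\|z\|),\qquad\cK(\sJ z_{xx})=-\sJ z_x+O_{L^2}(\|z\|).
\]
Consequently,
\begin{equation}\label{z2}
\begin{aligned}
\ddt\int\langle z,B\cK z\rangle&=\int\big\langle z,(S\cK z)_{xx}+B\cK(\sJ z_{xx})\big\rangle+O(\|z\|^2)\\
&=-2\int\langle z,Sz_x\rangle+O(\|z\|^2).
\end{aligned}
\end{equation}
The quantity $\|z\|^2-\int\langle z,B\cK z\rangle$ is comparable to $\|z\|^2$. By \eqref{z1} and \eqref{z2}, its derivative is $O(\|z\|^2)$. Gronwall's inequality finishes the proof.
\end{proof}

This gives the uniqueness statement of Theorem \ref{T2}.

\subsection{Smooth solutions on the line}\label{line}

Let $\pi\in C_c^\infty(\R^d;\R^d)$ agree near $\cN$ with the nearest-point projection, so that $\pi(0)=0$. Let $\phi$ belong to $H^s(\R;\cN)$ for every $s$. For large $n$, the map $\phi_n=\pi(\varphi(x/n)\phi)$ takes values in $\cN$ and vanishes outside $[-n,n]$. Moreover, $\phi_n\to\phi$ in every $H^s$.

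Regard $\phi_n$ as a map on $\T_{4n}$, and let $u_n$ be the solution from Theorem \ref{T1}. The constants in \eqref{growth} do not depend on $n$. By the equation and the Arzel\`a-Ascoli theorem, a subsequence converges in $C^\infty_{\rm loc}(\R\times\R)$ to a solution $u$ with data $\phi$. By Fatou's lemma, $u$ satisfies \eqref{growth}. Since $|u_t|\leq|u_{xx}|$, the norm $\|u(t)\|$ is locally bounded as well. The equation then gives $u\in C(\R;H^s)$ for every $s$.

\subsection{Data of finite regularity}

Let $\phi\in H^\sigma(\cM;\cN)$ with $\sigma\geq4$, and fix $T>0$. Constants may now depend on $T$, $\sigma$ and an upper bound for $\|\phi\|_{H^\sigma}$. Choose a multiple $k$ of $3$ with $k+1>\sigma$. For large $j$, the map $\phi_j=\pi(P_{\leq2^j}\phi)$ is smooth and $\cN$-valued. Define
\[
a_j=2^{j\sigma}\|\phi-P_{\leq2^j}\phi\|+2^{-j(k+1-\sigma)}\big(1+\|P_{\leq2^j}\phi\|_{H^{k+1}}\big).
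\]
By Plancherel's theorem, $\phi\mapsto(a_j)$ is a Lipschitz map from $H^\sigma$ to $\ell^2$. Since $\pi$ is Lipschitz and obeys the Moser estimate $\|\pi(f)\|_{H^s}\leq C(\|f\|_{L^\infty})\|f\|_{H^s}$, we have
\[
\|\phi_j\|_{H^4}\lesssim1,\qquad\|\phi_j-\phi\|\lesssim2^{-j\sigma}a_j,\qquad1+\|\phi_j\|_{H^{k+1}}\lesssim2^{j(k+1-\sigma)}a_j.
\]

Let $u_j$ be the smooth global solution with data $\phi_j$, given by Theorem \ref{T1} or Section \ref{line}. By \eqref{growth} with $k=3$, these solutions are bounded in $H^4$ on $[-T,T]$. Lemma \ref{diff} and \eqref{growth} then give, for $|t|\leq T$,
\[
2^{j\sigma}\|u_{j+1}-u_j\|+2^{-j(k+1-\sigma)}\|u_{j+1}-u_j\|_{H^{k+1}}\lesssim a_j+a_{j+1}.
\]
So the part of $u_{j+1}-u_j$ at frequency $2^n$ has $H^\sigma$ norm $O(2^{-\eta|n-j|}(a_j+a_{j+1}))$, where $\eta=\min\{\sigma,k+1-\sigma\}>0$. By Young's inequality, $u_j$ converges in $C([-T,T];H^\sigma)$ to a solution $u$ with data $\phi$, and
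\begin{equation}\label{tail}
\sup_{|t|\leq T}\|u-u_j\|_{H^\sigma}^2\lesssim\sum_{n\geq j}a_n^2.
\end{equation}
This proves existence. The $H^4$ bound passes to the limit, so Lemma \ref{diff} gives the Lipschitz dependence in $L^2$.

Finally, the right-hand side of \eqref{tail} tends to zero uniformly on compact sets of data. For fixed $j$, the solution $u_j$ depends continuously on $\phi$ in $C([-T,T];H^\sigma)$, by interpolation between Lemma \ref{diff} and \eqref{growth}. Hence $u$ depends continuously on $\phi$. \qed

\end{document}
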